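\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\e}{{\bf e}}
\newcommand{\p}{\partial}
\newcommand{\tL}{\widetilde L}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Inverse problem for a parabolic system with $N$ components\\
by one local measurement of one component}
\author{Claude}
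\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $N\times N$ reaction-diffusion-convection system whose
coefficients and initial values are all unknown. One fixed source acts on the
first component in a subdomain, and only this component is observed, in the
same subdomain. No data at a fixed time over the whole domain are used. Under a
Kalman type condition near one point of the subdomain, we prove that this
measurement determines the minimal number of components, and that it determines
the system in the whole domain up to conjugation by a differential operator.
For $N=2$, and for an open dense set of systems when $N$ is arbitrary, this
operator is only a change of basis. Examples show that uniqueness can fail when
the coupling vanishes in the subdomain, and that conjugations of positive order
do occur. The proof rests on Carleman estimates for a kernel which solves one
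system in $x$ and the other one in $y$.
\end{abstract}

\section{Introduction and notations}

We study the identification of a reaction-diffusion-convection system when
\emph{all its components but one are hidden}: they are never excited and never
measured. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with
smooth boundary, let $\omega\subset\Omega$ be a non-empty open set and let
$T>0$. We write $\Omega_T=\Omega\times(0,T)$, $\omega_T=\omega\times(0,T)$ and
$\Sigma_T=\p\Omega\times(0,T)$. We consider operators
\begin{equation}\label{L}
L=-\Delta+\sum_{j=1}^nA_j(x)\p_j+Q(x),\qquad
A_j,\,Q\in C^\infty(\overline\Omega;\C^{N\times N}),
\end{equation}
without any symmetry or sign condition. We denote by $\cL^1$ the class of all
such operators and by $\cL^0$ the subclass where all $A_j$ vanish. Let
$\e=(1,0,\dots,0)^{\sf T}$ and let $U=(U_1,\dots,U_N)^{\sf T}$ solve
\begin{equation}\label{syst}
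\left\{\begin{array}{ll}
\p_tU+LU=h\,\e&\mbox{in }\Omega_T,\\
U=0&\mbox{on }\Sigma_T,\\
U(\cdot,0)=U_0\in L^2(\Omega)^N .&
\end{array}\right.
\end{equation}
The source is chosen once and for all, independently of $L$. We take
$0<t_1<t_2<\cdots<T$ and an orthonormal basis $(h_k)$ of $L^2(\omega)$, and we
set
$$
h(x,t)=\sum_{k\ge1}2^{-k}\,{\bf 1}_{(t_k,T)}(t)\,h_k(x).
$$
The only measurement is
$$
U_1|_{\omega_T}.
$$
The initial value is unknown, and so are the coefficients, even in $\omega$.
Objects related to a second system, with $\widetilde N$ components, carry a
tilde. We denote by $e^{-tL}$ the analytic semigroup with the Dirichlet
condition and by $L^{\sf T}$ the formal transpose of $L$. Differential operators
have smooth matrix coefficients unless otherwise stated.

Our hypothesis is a Kalman condition over the ring of differential operators.

\begin{assumption}\label{ass}
There are a ball $B_0\subset\omega$ and finitely many differential operators
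$\cD_k$ of size $N\times1$ and $\cD_k'$ of size $1\times N$ in $B_0$ such that
$$
\sum_{k\ge0}\cD_k\,\e^{\sf T}L^k=I,\qquad
\sum_{k\ge0}L^k\,\e\,\cD_k'=I\qquad\mbox{in }B_0 .
$$
\end{assumption}

It holds for instance if $N=2$ and the two coupling terms are non-vanishing
functions in $B_0$. We will see that it holds generically for every $N$. Our
first main result describes exactly what the measurement determines.

\begin{theorem}\label{main}
Let $L$ satisfy Assumption \ref{ass} and let $\tL$ be any operator of the form
\eqref{L} with $\widetilde N\le N$. Suppose that $U_1=\widetilde U_1$ in
$\omega_T$ for some initial values $U_0,\widetilde U_0$. Then $\widetilde N=N$,
and there is a differential operator $J$ in $\Omega$, whose inverse is also a
differential operator, such that
\begin{equation}\label{concl}
\tL=JLJ^{-1}\ \mbox{ in }\Omega,\qquad
Je^{-tL}=e^{-t\tL}J\ \mbox{ on }C_c^\infty(\Omega)^N,\qquad
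J=\begin{pmatrix}1&0\\0&j\end{pmatrix}\ \mbox{ in }\omega .
\end{equation}
Conversely, \eqref{concl} implies $U_1=\widetilde U_1$ in $\omega_T$ when the
initial values vanish.
\end{theorem}

The second result says that $J$ is usually a gauge transformation, that is, the
multiplication by an invertible matrix $g(x)$.

\begin{theorem}\label{gauge}
{\rm(a)} If $N=2$, the operator $J$ of Theorem \ref{main} is a gauge
transformation.

{\rm(b)} Let $N\ge2$, $\epsilon\in\{0,1\}$ and $x_0\in\omega$. There is a
non-zero polynomial in finitely many derivatives of the coefficients at $x_0$
with the following property. If $L\in\cL^\epsilon$ does not annul it, then $L$
satisfies Assumption \ref{ass}, and $J$ is a gauge transformation whenever
$\tL\in\cL^\epsilon$. In particular this holds for an open dense set of
$L\in\cL^\epsilon$.
\end{theorem}

A gauge satisfies $2\p_jg=\widetilde A_jg-gA_j$. Without convection it is
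therefore constant, and only amounts to a choice of basis for the hidden
components. For two species we obtain the following.

\begin{corollary}\label{cor}
Let $L,\tL\in\cL^0$, $N=\widetilde N=2$,
$Q=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, and suppose that
$bc\not\equiv0$ in $\omega$. If $U_1=\widetilde U_1$ in $\omega_T$, there is a
constant $\lambda\ne0$ such that $\widetilde a=a$, $\widetilde d=d$,
$\widetilde b=\lambda^{-1}b$ and $\widetilde c=\lambda c$ in $\Omega$.
\end{corollary}

The earlier works closest to ours fall into three groups.

(i) \emph{Measurements of one component.} The method of Bukhgeim and Klibanov
\cite{BK}, see also Imanuvilov and Yamamoto \cite{IY}, was applied to
$2\times2$ systems by Cristofol, Gaitan and Ramoul \cite{CGR} and by Benabdallah,
Cristofol, Gaitan and Yamamoto \cite{BCGY}. They obtain Lipschitz stability, but
they also need \emph{both} components in the \emph{whole} of $\Omega$ at some
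time $\theta$. To find all the coefficients, \cite[Theorem 5.1]{BCGY} uses
$2n+2$ experiments whose sources depend on the coefficients, and assumes that
the coefficients are known in a neighbourhood of $\p\Omega$ containing
$\omega$. We remove all these requirements. On the other hand we prove
uniqueness only, and we assume smooth coefficients.

(ii) \emph{Measurements of all the components.} Kurylev, Oksanen and Paternain
\cite{KOP} treat Hermitian systems with local data by the boundary control
method, which needs geometric conditions in the absence of symmetry \cite{KL}.
For parabolic systems, see Ren, Yu and Li \cite{RYL} in dimension one, and
Bhardwaj and Kumar \cite{BhK} with data on more than half of the boundary. The
Calder\'on problem with data on one boundary patch was recently solved for
metrics and for unitary connections of rank two \cite{OA1,OA2}. Chen, Jiang, Liu
and Tao \cite{CJLT} recover scalar potentials by continuing a mixed Green kernel
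in a product space. None of these works has hidden components.

(iii) \emph{Control theory.} Theorem \ref{main} is an analogue, for parabolic
systems, of Kalman's theorem on the uniqueness of minimal realizations
\cite{Ka}. Assumption \ref{ass} is an algebraic solvability condition in the
sense of Gromov \cite{Gr}, who also showed that such conditions are generic for
general underdetermined operators. They are used for controllability by Coron
and Lissy \cite{CL} and by Duprez and Lissy \cite{DL}. The idea of coding
infinitely many inputs in one source comes from \cite{HLYZ,KLLY}.

The key ingredient is a continuation theorem for a kernel $H(t,x,y)$ which
solves the second system in $x$ and the first one in $y$. Such kernels go back
to Gel'fand and Levitan, and we share with \cite{CJLT} the idea of working in
the product space. Ours is defined in all of $\Omega\times\Omega$ by null
controllability, and the whole difficulty lies in its growth $e^{C/t}$ as
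$t\to0$. Our use of Gaussian weights and of the smoothing in time is related to
Poon \cite{Po} and Tataru \cite{Ta}.

We will use three classical facts. The first two follow by adding the scalar
Carleman estimates over the components, since the principal part is diagonal.

(F1) If $V$ is connected, a solution of $\p_tu+Lu=0$ in $V\times(t',t'')$ which
vanishes in $V'\times(t',t'')$, with $V'\subset V$ open and non-empty, vanishes
identically \cite{SS}.

(F2) Let $B_1\subset\Omega$ be a ball, $0<t\le1$ and $v\in L^2(\Omega)^N$. There
is $f\in L^2(B_1\times(0,t/2))^N$ such that
$\int_0^{t/2}e^{-(t-s)L}f(s)\,ds=e^{-tL}v$ and $\|f\|\le Ce^{C/t}\|v\|$
\cite{FI,FZ}.

(F3) The kernel $G$ of $e^{-tL}$ satisfies, locally uniformly in
$\Omega\times\Omega$ and for every $\alpha$,
\begin{equation}\label{gauss}
|\p^\alpha G(t,x,y)|\le Ct^{-m}e^{-|x-y|^2/(5t)},\qquad 0<t\le1,
\end{equation}
with $C,m$ depending on $\alpha$. This follows from interior regularity and the
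energy estimate
$\|e^{\theta\cdot x}e^{-tL}e^{-\theta\cdot x}\|\le
e^{t(|\theta|^2+C|\theta|+C)}$, $\theta\in\R^n$.

Section \ref{sec2} contains the Carleman estimates and the continuation theorem.
Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{gauge} in
Section \ref{sec4}. Section \ref{sec5} gives counterexamples and open problems.

\section{Carleman estimates}\label{sec2}

Let $H$ be a smooth vector valued solution in $(0,1]\times\Omega\times\Omega$ of
\begin{equation}\label{two}
(\p_t-\Delta_x-\cB_1)H=0,\qquad(\p_t-\Delta_y-\cB_2)H=0,
\end{equation}
where $\cB_1$ is a first order operator in $x$ with coefficients depending on
$x$, and $\cB_2$ is such an operator in $y$. The sum of these equations is
parabolic in $(x,y)$. Hence
\begin{equation}\label{int}
|\p^\alpha H(t,x,y)|\le Ct^{-m}\|H\|_{L^2((t-t^2,t)\times B(x,t)\times B(y,t))}
\end{equation}
for small $t$, locally uniformly. In this section we prove:

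\begin{theorem}\label{cont}
Let $B$ be a ball with $\overline B\subset\Omega$ and let $x_*\in\p B$. Suppose
that $|H|\le Ce^{C/t}$ locally uniformly in $\Omega\times\Omega$, and that $H$
satisfies the bounds \eqref{gauss} locally uniformly in
$(B\times\Omega)\cup(\Omega\times B)$. Then there is a ball $V$ centered at
$x_*$ such that $H(t)$ converges in $\cD'(V\times V)$, as $t\to0$, to a
distribution of finite order supported in $\{x=y\}$.
\end{theorem}

We choose coordinates such that $x_*=0$ and $B=B(-\varrho e_n,\varrho)$. We set
$k_0=3/\varrho$ and
$$
\Gamma=\diag(k_0,\dots,k_0,-2k_0),\qquad
\psi(x)=x_n+\tfrac12\Gamma x\cdot x .
$$
Outside $B$ we have $x_n\ge-|x|^2/(2\varrho)$. Distinguishing the signs of
$x_n$, we get
\begin{equation}\label{psi}
\psi(x)\ge|x|^2/(2\varrho)\qquad\mbox{for small }x\notin B .
\end{equation}
The dot denotes the bilinear product of $\C^n$.

\subsection{Removing the exponential growth}

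We set $w=(x+y)/2$, $z=x-y$ and
$$
\varphi(x,y)=\limsup_{t\to0,\ (x',y')\to(x,y)}t\log|H(t,x',y')| .
$$
This function is upper semicontinuous and locally bounded above. If
$\varphi\le f$ on a compact set and $f$ is continuous, then $H$ and its
derivatives are $O(e^{(f+\varepsilon)/t})$ there for every $\varepsilon>0$, by
compactness and \eqref{int}.

\begin{lemma}\label{touch}
Let $f$ be smooth, with $\varphi\le f$ near $(x_0,y_0)$ and equality at this
point. Regard $\Phi=f/t$ as a function of $X=(t,w,z)$ and let $X_0$ correspond
to $(1,x_0,y_0)$. Then there is $(\tau,\nu,\xi)\in\C\times\C^n\times\C^n$ such
that
\begin{equation}\label{char}
\re(\tau,\nu,\xi)=\nabla\Phi(X_0),\qquad\nu\cdot\xi=0,\qquad
\tau=\xi\cdot\xi+\tfrac14\nu\cdot\nu,
\end{equation}
and $\Phi''(X_0)(v,\overline v)\ge0$ for all
$v=(b,\,\xi-\frac12b\nu,\,\nu-2b\xi)$, $b\in\C$.
\end{lemma}

\begin{proof}
Replace $\Phi$ by $\Phi+|X-X_0|^4$, which has the same $2$-jet at $X_0$. Let
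$\chi$ be a cut-off function equal to $1$ near $X_0$, and set
$u_h=\chi e^{-\Phi/h}H(ht,x,y)$. Outside any neighbourhood of $X_0$, $u_h$ and
its derivatives are $O(e^{-c/h})$. By the definition of $\varphi$ and
\eqref{int}, we have $\|u_h\|\ge e^{-o(1/h)}$ along a sequence $h\to0$. We
normalize $u_h$ in $L^2$.

Let $\pi_1=\nu\cdot\xi$ and $\pi_2=\tau-\xi\cdot\xi-\frac14\nu\cdot\nu$. The
difference and the sum of the equations \eqref{two} give
$$
\|\pi_j(h\nabla_X+\nabla\Phi)u_h\|\le Ch\,(1+\|h\nabla_{w,z}u_h\|),\qquad j=1,2.
$$
Taking the scalar product of the equation $j=2$ with $u_h$, and then with
$h\p_tu_h$, we see that $h\nabla_Xu_h$ is bounded in $L^2$. Hence a subsequence
has a semiclassical measure $\mu$ of mass one \cite[Chapter 5]{Zw}. It is
supported over $X_0$, in the common zero set of the symbols
$\pi_j(i\Xi+\nabla\Phi(X))$.

Let $q=\theta(X,\Xi)\,(\pi_1+b\pi_2)(i\Xi+\nabla\Phi)$ with
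$\theta\in C_c^\infty$ real. Then $\|{\rm Op}(q)u_h\|=O(h)$, so that
$$
O(h^2)\ge\langle[{\rm Op}(q)^*,{\rm Op}(q)]u_h,u_h\rangle
=h\int\tfrac1i\{\overline q,q\}\,d\mu+o(h).
$$
On the support of $\mu$ we have
$\frac1i\{\overline q,q\}=-2\theta^2\Phi''(v,\overline v)$, where $v$ is the
gradient of the polynomial $\pi_1+b\pi_2$. Since $\theta$ is arbitrary, any
point of this support gives the conclusion.
\end{proof}

We take test functions built on
$\Psi=\frac12(\psi(x)+\psi(y))=\psi(w)+\frac18\Gamma z\cdot z$.

\begin{lemma}\label{levi}
There are $\kappa\in(\frac18,\frac15)$, $r_0>0$ and $\lambda_0>0$ such that the
conclusion of Lemma \ref{touch} fails for
$f=-\kappa|z|^2+\theta e^{\lambda\Psi}$ whenever $|x_0|,|y_0|\le r_0$,
$\lambda\ge\lambda_0$ and $\theta>0$.
\end{lemma}

\begin{proof}
Otherwise the conclusion holds along a sequence for which $\kappa\to\frac18$,
$(w,z)\to0$ and $\lambda\to\infty$. Set $\Theta=\theta e^{\lambda\Psi}$,
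$p=\lambda\Theta$ and ${\bf n}=\nabla\psi(w)\to e_n$. By \eqref{char},
\begin{equation}\label{re}
\re\nu=p\,{\bf n},\qquad\re\xi=-2\kappa z+\tfrac14p\,\Gamma z,\qquad
\kappa|z|^2-\Theta=\re(\xi\cdot\xi)+\tfrac14\re(\nu\cdot\nu).
\end{equation}
For $v=(b,v_w,v_z)$ we have
\begin{align*}
\Phi''(v,\overline v)={}&-2\kappa|v_z-bz|^2+\Theta|b|^2
+p\,(\Gamma v_w\cdot\overline{v_w}+\tfrac14\Gamma v_z\cdot\overline{v_z})\\
&+\Theta\,\bigl|\lambda({\bf n}\cdot v_w+\tfrac14\Gamma z\cdot v_z)-b\bigr|^2 .
\end{align*}
With $v_w=\xi-\frac12b\nu$ and $v_z=\nu-2b\xi$, the last term vanishes for
$$
b=\frac{\lambda\,({\bf n}\cdot\xi+\frac14\Gamma z\cdot\nu)}
{1+\frac12\lambda\,{\bf n}\cdot\nu+\frac12\lambda\,\Gamma z\cdot\xi}.
$$
We show that this choice gives $\Phi''(v,\overline v)<0$. Passing to a
subsequence, we have two cases.

\emph{Case $p\to0$.} Then $z=-4\re\xi+o(|\xi|)$, and \eqref{re} gives
\begin{equation}\label{xi}
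(1+o(1))|\xi|^2=\Theta+\tfrac14\re(\nu\cdot\nu).
\end{equation}
Hence $|\xi|^2+|\nu|^2\le C(\Theta+p^2)\to0$ and
$\lambda|\xi|^2\le Cp(1+\lambda p)$. The real part of the denominator of $b$ is
thus $(1+o(1))(1+\lambda p/2)$, and
$$
|b|\le(1+o(1))\frac{\lambda|\xi|}{1+\lambda p/2},\qquad|b|\le C,\qquad
|b||\xi|\le Cp\le C|\nu| .
$$
Therefore $v_z-bz=\nu+2b\overline\xi+o(|\nu|)$, and
$|\nu+2b\overline\xi|^2=|\nu|^2+4|b|^2|\xi|^2$ because $\nu\cdot\xi=0$. The
terms containing $\Gamma$ are $O(p(\Theta+p^2))=o(|\nu|^2)$. With \eqref{xi} we
obtain
$$
\Phi''(v,\overline v)=-\tfrac14|\nu|^2-\tfrac14|b|^2\re(\nu\cdot\nu)+o(|\nu|^2).
$$
If $\re(\nu\cdot\nu)<0$, then $|\xi|^2\le(1+o(1))\Theta$, so that
$|b|^2\le(1+o(1))\lambda p\,(1+\lambda p/2)^{-2}\le\frac12+o(1)$. In all cases
$\Phi''(v,\overline v)\le(-\frac18+o(1))|\nu|^2<0$.

\emph{Case $\inf p>0$.} Then $\Theta$, $z$ and $\re\xi$ are $o(p)$. By
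\eqref{re} we may assume that $\nu/p\to e_n+i\nu'$ and $\xi/p\to i\xi'$, where
$\nu',\xi'$ are real and $|\xi'|^2+\frac14|\nu'|^2=\frac14$. The relation
$\nu\cdot\xi=0$ gives $\xi'_n=0$, hence $b\to0$. Consequently
$$
\limsup\,p^{-3}\Phi''(v,\overline v)\le\Gamma\xi'\cdot\xi'
+\tfrac14\Gamma\nu'\cdot\nu'+\tfrac14\Gamma e_n\cdot e_n
\le\tfrac14k_0-\tfrac12k_0<0 .
$$
Both cases are contradictory.
\end{proof}

We may assume that \eqref{psi} holds for $|x|\le r_0$. For
$\lambda\ge\lambda_0$, let $\theta$ be the maximum of
$(\varphi+\kappa|z|^2)e^{-\lambda\Psi}$ on $\{|x|,|y|\le r_0\}$. Suppose that
$\theta>0$. By the two lemmata, the maximum is not attained at an interior
point. It is not attained where $x\in B$ or $y\in B$, since there
$\varphi\le-|z|^2/5$. At the remaining points $\Psi\ge r_0^2/(4\varrho)$, by
\eqref{psi}. Hence $\theta\le Ce^{-\lambda r_0^2/(4\varrho)}$. Letting
$\lambda\to\infty$, we find $\varphi\le-\kappa|z|^2$ where
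$\Psi<r_0^2/(4\varrho)$. Thus there is a ball $V_1=B(0,r_1)$, on which we may
assume $\frac12\le|\nabla\psi|\le2$, such that for all $\alpha$ and
$\varepsilon>0$
\begin{equation}\label{sub}
|\p^\alpha H|\le C_{\alpha,\varepsilon}\,e^{(\varepsilon-\kappa|x-y|^2)/t}
\qquad\mbox{in }(0,1]\times V_1\times V_1 .
\end{equation}

\subsection{A Carleman estimate with a space dependent time scale}

The bound \eqref{sub} still allows an operator of infinite order in the limit.
The next estimate rules this out. For a real function
$s\in C^\infty(\overline{V_1})$ we set $\gamma=|\nabla s|$, $R=e^{s/2}$ and
$$
dm=t^{\frac n2-3}\exp\Bigl(\frac{|x-y|^2}{4t}-\frac{2R(x)^2}t\Bigr)
{\bf 1}_{\{0<t<R(x)^2\}}\,dt\,dx\,dy .
$$

\begin{theorem}\label{carl}
There are $\eta\in(0,1)$ and $C>0$, independent of $s$, with the following
property. Suppose that
\begin{equation}\label{s}
\gamma\ge1/\eta,\qquad\gamma R\le\eta,\qquad
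|\nabla^ks|\le\eta\gamma^k\quad(k=2,3,4).
\end{equation}
Let $u$ be smooth, vanish for $(x,y)$ outside a compact subset of
$V_1\times V_1$, and satisfy the bounds \eqref{sub}. Set
$f_1=(\p_t-\Delta_x-\cB_1)u$ and $f_2=(\p_t-\Delta_y-\cB_2)u$. Then
$$
\int|u|^2\,dm\le C\int\gamma^4\Bigl(|f_1|^2
+\sum_{|\alpha|\le2}|\p_{t,x,y}^\alpha f_2|^2\Bigr)dm .
$$
\end{theorem}

\noindent{\bf Proof of Theorem \ref{carl}.} We use the variables
$(\sigma,x,\zeta)$, $\sigma<0$, defined by
$$
t=e^{\sigma+s(x)},\qquad y=x+\sqrt t\,\zeta,
$$
and we set $Y=t^{n/2-1}u$ and $\Lambda=t^{-1/2}$. Note that
$\sqrt t\le R\le\eta$. In this proof $\p_j$, $\nabla$ and $\Delta$ act on $x$ at
fixed $(\sigma,\zeta)$, $s_j=\p_js$, and $|\cdot|$ is the norm of
$L^2(\R^n,e^{|\zeta|^2/4}d\zeta)$. In this space $a_j=\p_{\zeta_j}$ has the
adjoint $a_j^*=-a_j-\zeta_j/2$. With $M=1+\sum a_ja_j^*$ we have
$$
[a_j^*,a_k]=\tfrac12\delta_{jk},\qquad[M,a_j]=\tfrac12a_j,\qquad M\ge1,
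$$
and a product of $k$ operators $a_j,a_j^*$ is dominated by $M^{k/2}$. We define
$$
D_j=\p_j+s_jM,\qquad Z_j=\Lambda a_j,\qquad P=D\cdot(D-2Z),\qquad
E=\nabla s\cdot Z,
$$
$$
I_k=|M^{k/2}\nabla Y|+\gamma\,|M^{1+k/2}Y|,\qquad k=0,1 .
$$
Since $\p_j\Lambda=-\frac12s_j\Lambda$, all the $D_j$ and $Z_k$ commute.

\medskip\noindent{\bf First Step.} We prove that, for fixed $\sigma$ and small
$\eta$,
\begin{equation}\label{slice}
\int\Lambda^2I_0^2\,dx\le C\int\bigl(|PY|^2+\gamma^2I_1^2\bigr)dx .
\end{equation}
Norms $\|\cdot\|$, scalar products and adjoints now include the integration in
$x$, and repeated indices are summed. Write $P=P_1-2P_2$ with $P_1=D\cdot D$ and
$P_2=Z\cdot D$. Then
\begin{align}
\|PY\|^2\ge{}&\|PY\|^2-\|(P-2E)^*Y\|^2\notag\\
={}&4\bigl(\|P_2Y\|^2-\|(P_2+E)^*Y\|^2\bigr)+\langle[P_1^*,P_1]Y,Y\rangle
-4\re\langle([P_1^*,P_2]-EP_1^*)Y,Y\rangle .\label{three}
\end{align}
From $D_k^*=-D_k+2s_kM$ we get
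$$
[D_k^*,D_j]=-2s_{jk}M,\quad[D_k^*,Z_j]=s_kZ_j,\quad
[Z_k^*,D_j]=s_jZ_k^*,\quad[Z_k^*,Z_j]=\tfrac12\Lambda^2\delta_{jk}.
$$
Hence $[Z_k^*,P_2]=\frac12\Lambda^2D_k+EZ_k^*$ and
$[D_k^*,P_2]=s_kP_2-2s_{jk}Z_jM$. Moreover
$$
D_k^*EZ_k^*=EP_2^*+EE^*-s_{jk}Z_jZ_k^*,\qquad
s_kP_2Z_k^*=P_2E^*-s_{jk}Z_jZ_k^* .
$$
Inserting this in $[P_2^*,P_2]=D_k^*[Z_k^*,P_2]+[D_k^*,P_2]Z_k^*$, we find
$$
P_2^*P_2-(P_2+E)(P_2+E)^*=\tfrac12D_k^*\Lambda^2D_k-2s_{jk}Z_j(M+1)Z_k^* .
$$
An integration by parts gives
$$
\|\Lambda DY\|^2=\int\Lambda^2\bigl(|\nabla Y|^2+\gamma^2|MY|^2
+(\gamma^2-\Delta s)|M^{1/2}Y|^2\bigr)dx .
$$
By \eqref{s}, the first term of \eqref{three} is therefore at least
$(1-C\eta)\int\Lambda^2I_0^2\,dx$.

Next, $P_1=\Delta+\gamma^2M^2+M\cV$ with the skew-adjoint operator
$\cV=2\nabla s\cdot\nabla+\Delta s$. Thus $P_1^*=P_1-2M\cV$ and
$$
[P_1^*,P_1]=2M(4\p_js_{jk}\p_k+\Delta^2s)-4M^3\,\nabla s\cdot\nabla\gamma^2,
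\qquad[P_1^*,P_2]=-P_2\cV-2M[\cV,P_2].
$$
So the second term of \eqref{three} is $O(\int\gamma^2I_1^2\,dx)$. The third one
is a combination of
$$
\langle\cV Y,P_2^*Y\rangle,\qquad
\langle([\cV,\Lambda\p_j]+[\cV,\Lambda s_j]M)Y,a_j^*MY\rangle,\qquad
\langle D_k^*Y,D_kE^*Y\rangle .
$$
In $[\cV,\Lambda\p_j]$ and $[\cV,\Lambda s_j]$ the coefficients of order one are
$O(\Lambda\gamma^2)$ and those of order zero are $O(\Lambda\gamma^3)$. Hence
each of these three products is $O(\int\Lambda\gamma I_0I_1\,dx)$, and
\eqref{slice} follows by the Cauchy--Schwarz inequality.

\medskip\noindent{\bf Second Step.} We estimate $PY$. Let $\cT=\p_\sigma+M$, and
let $X_j$ denote the derivative $\p_{x_j}+\p_{y_j}$ in the variables $(t,x,y)$.
The chain rule gives
$$
\cT Y=t^{n/2}(\p_t-\Delta_y)u,\qquad
X\cdot(X-2Z)Y=t^{n/2-1}(\Delta_x-\Delta_y)u,\qquad D_j=X_j+s_j\cT ,
$$
and $\cT$ commutes with $X_j$, $Z_j$ and $s$. Hence, with $F=\cT Y$,
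\begin{equation}\label{PY}
PY=t^{n/2-1}\bigl((\cB_2-\cB_1)u+f_2-f_1\bigr)+2\nabla s\cdot DF+(\Delta s)F
-\gamma^2\cT F-2EF .
\end{equation}
We have $F=\cR Y+t^{n/2}f_2$, where $\cR=t\cB_2$ has the form
$\sqrt t\,\beta_j(y)a_j+t\beta_0(y)$. On the support of $u$ the vector
$\sqrt t\,\zeta=y-x$ is bounded. So the coefficients $\beta_j(y)$ have bounded
derivatives with respect to $\p_\sigma$ and $\zeta\cdot\nabla_\zeta$, derivatives
$O(\sqrt t)$ with respect to $\zeta$, and derivatives $O(\gamma)$ with respect
to $x$. Set $r=t^{n/2-1}(|f_1|+\sum_{|\alpha|\le2}|\p_{t,x,y}^\alpha f_2|)$.
Using also $\cT F=\cR F+[\cT,\cR]Y+\cT(t^{n/2}f_2)$, we obtain
\begin{equation}\label{F}
|M^{1/2}F|+|\cT F|\le C(\sqrt t\,|MY|+tr),\qquad
|\nabla F|+\gamma|MF|\le C(\sqrt t\,I_1+\gamma tr).
\end{equation}
The first term of \eqref{PY} is bounded by $C(|XY|+|ZY|+|Y|+r)$, where
$XY=DY-F\nabla s$ and $|ZY|\le C\Lambda I_0/\gamma$. Since $1/\gamma\le\eta$ and
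$1\le\eta\Lambda$, we conclude that
$$
|PY|\le C(\eta\Lambda I_0+\gamma I_1+\gamma^2r).
$$
For small $\eta$, \eqref{slice} now yields
\begin{equation}\label{slice2}
\int\Lambda^2I_0^2\,dx\le C\int(\gamma^2I_1^2+\gamma^4r^2)\,dx .
\end{equation}

\medskip\noindent{\bf Third Step.} We absorb $I_1$ by the equation in $y$. Let
$\varpi=\exp(-2e^{-\sigma})=e^{-2R^2/t}$. By \eqref{sub}, all the integrals below
converge, and there is no boundary term at $\sigma=-\infty$. For fixed $x$, an
integration by parts over $\sigma<0$ gives
$$
\int\varpi\,|M^{1/2}Y'|^2d\sigma\le
\int\varpi\,\bigl(e^{-\sigma}|Y'|^2+|\cT Y'||Y'|\bigr)d\sigma .
$$
We apply this to $Y'=\p_jY$ and to $Y'=\gamma MY$, for which $\cT Y'=\p_jF$ and
$\cT Y'=\gamma MF$. By \eqref{F} we get
$$
\int\varpi I_1^2\,d\sigma\le C\int\varpi\,(e^{-\sigma}I_0^2+\gamma^2r^2)\,d\sigma .
$$
Now $\gamma^2e^{-\sigma}=\gamma^2R^2\Lambda^2\le\eta^2\Lambda^2$. Multiplying
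\eqref{slice2} by $\varpi$ and integrating, we obtain for small $\eta$
$$
\iint\varpi\,\Lambda^2I_0^2\,d\sigma\,dx\le C\iint\varpi\,\gamma^4r^2\,d\sigma\,dx .
$$
Since $\Lambda I_0\ge|Y|$, this is the required estimate in the variables
$(t,x,y)$. \qed

\subsection{Proof of Theorem \ref{cont}}

Let $\chi,\chi_1\in C_c^\infty(V_1)$, with $\chi=1$ for $|x|\le r_1/2$ and
$\chi_1=1$ near the support of $\chi$. We set $u=\chi(x)\chi_1(y)H$ and
$\delta=r_1^2/(16\varrho)$. By \eqref{psi}, the set
${\rm supp}\,\nabla\chi\cap\{\psi\le\delta\}$ is a compact subset of $B$.

Let $\vartheta$ be smooth, with $\vartheta(r)=1$ for $r\le0$, $\vartheta(r)=r$
for $r\ge2$ and $0\le\vartheta'\le1$. For $\tau\ge4/\delta$ we take
$s=s_\tau=S(\psi)$, where
$$
S(\rho)=S_0+\frac1{\eta_1}\int_\delta^\rho
\frac{\tau\,d\rho'}{\vartheta(\tau(\rho'-\delta/2))} .
$$
On the range of $\psi$ we have $S'\ge c/\eta_1$ and
$|S^{(k)}|\le C\eta_1^{k-1}(S')^k$ for $k\le4$, uniformly in $\tau$. If
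$\eta_1\le\frac12$, the function $S'e^{S/2}$ is non-decreasing. For
$\rho\ge\delta$, $S$ does not depend on $\tau$. Choosing $\eta_1$ small and then
$-S_0$ large, we thus ensure \eqref{s} for all $\tau$. Moreover
\begin{equation}\label{stau}
\gamma\le C\tau,\qquad s_\tau\ge-C\tau,\qquad|\p_\tau s_\tau|\le C,\qquad
s_\tau\le-c\tau\ \mbox{ where }\psi\le\delta/4 .
\end{equation}

We estimate the right hand side in Theorem \ref{carl}. On the support of $f_2$,
$|x-y|$ is bounded below. As $\kappa>\frac18$, \eqref{sub} shows that
$|\p^\alpha f_2|^2e^{|x-y|^2/4t}$ is bounded. Where $\psi(x)\le\delta$, the
hypothesis in $B\times\Omega$ gives $|f_1|^2e^{|x-y|^2/4t}\le Ct^{-m}$. Where
$\psi(x)\ge\delta$, $R$ is bounded below independently of $\tau$, and
\eqref{sub} gives $|f_1|^2e^{|x-y|^2/4t}\le Ce^{R^2/t}$. By \eqref{stau} we
obtain
$$
\int|u|^2\,dm\le C\tau^4\iint t^{-m'}e^{-R^2/t}\,dt\,dx\le e^{C_1\tau}.
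$$

Let $V\subset\{\psi<\delta/4,\ |x|<r_1/2\}$ be a ball centered at $0$. For
$x\in V$ and small $t$, take the largest integer $\tau$ such that
$s_\tau(x)>\log t$. By \eqref{stau}, $R^2/t\le C$ and $\tau\le C|\log t|$. We
multiply the last estimate by $e^{-(C_1+1)\tau}$ and sum over the integers
$\tau\ge4/\delta$. This gives an integer $m$ such that
$$
\int_0^1t^m\|H(t)\|_{L^2(V\times V)}\,dt<\infty .
$$
For $\phi\in C_c^\infty(V\times V)$, let $F(t)=\langle H(t),\phi\rangle$. By
\eqref{two}, $|F^{(m+1)}(t)|\le C\|\phi\|_{C^{2m+2}}\|H(t)\|_{L^2(V\times V)}$.
Taylor's formula at $t=1$ with integral remainder shows that $F(t)$ has a limit
at $t=0$, bounded by $C\|\phi\|_{C^{2m+2}}$. (This argument is classical, see
\cite{Ma}.) By \eqref{sub} the limit vanishes outside the diagonal. Theorem
\ref{cont} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{sec3}

\noindent{\bf First Step.} For $t>0$ we consider the operator on $L^2(\omega)$
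$$
\Pi(t)={\bf 1}_\omega\bigl(\e^{\sf T}e^{-tL}\e-\e^{\sf T}e^{-t\tL}\e\bigr)
{\bf 1}_\omega ,
$$
which is analytic in $t$. On $(0,t_1)$ the source vanishes. By analyticity, the
first components of $e^{-tL}U_0$ and $e^{-t\tL}\widetilde U_0$ agree in $\omega$
for all $t>0$. The hypothesis then reads
$$
\sum_{t_k<t}2^{-k}\int_0^{t-t_k}\Pi(s)h_k\,ds=0,\qquad0<t<T .
$$
Using the intervals $(t_k,t_{k+1})$ one after the other, and analyticity, we get
$\Pi(s)h_k=0$ for all $s$ and $k$. Hence
\begin{equation}\label{Pi}
\Pi(t)=0,\qquad t>0 .
\end{equation}

\noindent{\bf Second Step.} We construct $J$ in $B_0$. Replacing $\cD_k$ by
$(I-\e\e^{\sf T})\cD_k+\delta_{k0}\e$, and $\cD'_k$ likewise, we may assume that
$\e^{\sf T}\cD_k=\cD'_k\e=\delta_{k0}$. We set
\begin{equation}\label{J}
J=\sum_k\tL^k\e\,\cD_k',\qquad J'=\sum_k\cD_k\,\e^{\sf T}\tL^k .
\end{equation}
We differentiate \eqref{Pi} in $t$ and use Assumption \ref{ass}. For
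$\phi\in C_c^\infty(B_0)^N$ this gives
$$
J'e^{-t\tL}J\phi=\sum_{k,l}\cD_k\e^{\sf T}L^ke^{-tL}L^l\e\,\cD_l'\phi
=e^{-tL}\phi\qquad\mbox{in }B_0 .
$$
At $t=0$ we get $J'J=I_N$. Take the Taylor series of the coefficients at any
point of $B_0$. The scalar differential operators with formal power series
coefficients form a Noetherian domain, because the associated graded ring is
$\C[[x]][\xi]$. By Ore's theorem this ring embeds in a skew field
\cite[Chapter 2]{MR}. Linear algebra over this field gives $\widetilde N\ge N$,
hence $\widetilde N=N$, and shows that the coefficients of $JJ'-I$ vanish at the
point considered. Thus $J'=J^{-1}$ in $B_0$, and
\begin{equation}\label{loc}
Je^{-tL}\phi=e^{-t\tL}J\phi\quad\mbox{in }B_0,\qquad\phi\in C_c^\infty(B_0)^N .
\end{equation}
Our normalization gives $J\e=\e$ and $\e^{\sf T}J'=\e^{\sf T}$. So
$J=\diag(1,j)$ and $J'=\diag(1,j')$ in $B_0$. Let $m$ be the order of $J$ in
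$B_0$.

\medskip\noindent{\bf Third Step.} We construct the mixed kernel. Let
$\overline{B_1}\subset B_0$, $0<t\le1$, $v\in L^2(\Omega)^N$, and let $f$ be
given by (F2). By duality and interior regularity, $e^{-s\tL}J$ maps
$L^2(B_1)^N$ into $L^2(\Omega)^N$ with a norm $O(s^{-m})$ for $s\le1$. We set
$$
W(t)v=\int_0^{t/2}e^{-(t-s)\tL}Jf(s)\,ds,\qquad\mbox{so that}\qquad
\|W(t)v\|\le Ce^{C/t}\|v\| .
$$
By \eqref{loc},
$$
e^{-s\tL}W(t)v=Je^{-(s+t)L}v\quad\mbox{in }B_0\quad\mbox{for all }s\ge0 .
$$
By (F1) this property characterizes $W(t)v$. It follows that $W(t)$ is linear,
that it extends to all $t>0$ with
$$
W(t+s)=e^{-s\tL}W(t)=W(t)e^{-sL},
$$
and that, for $O=B_0$,
\begin{equation}\label{good}
W(t)v=Je^{-tL}v\ \mbox{ in }O\quad(v\in L^2(\Omega)^N),\qquad
W(t)\phi=e^{-t\tL}J\phi\quad(\phi\in C_c^\infty(O)^N).
\end{equation}
Since $W(t)=e^{-t\tL/3}W(t/3)e^{-tL/3}$, it has a smooth kernel $H(t,x,y)$,
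which is locally $O(e^{C/t})$. The relations $\p_tW=-\tL W=-WL$ show that $H$
solves a system of the form \eqref{two}.

\medskip\noindent{\bf Fourth Step.} We extend $J$ to $\Omega$. Call an open set
$O$ good if \eqref{good} holds with some differential operator $J$ of order at
most $m$ in $O$. Then $J\phi=\lim_{t\to0}W(t)\phi$ and $\tL J=JL$ in $O$. So
these operators agree on overlaps, and the union $O$ of all good sets is good.

Suppose that $O\ne\Omega$. Then there is a ball $B\subset O$ with
$\overline B\subset\Omega$ and a point $x_*\in\p B\setminus O$. By \eqref{good}
and (F3), Theorem \ref{cont} applies. The limit of $H(t)$ near $(x_*,x_*)$ has
finite order and is supported in the diagonal. It is therefore the kernel of an
operator $J_*=\sum_{|\alpha|\le m'}k_\alpha(x)\p^\alpha$ with distribution
coefficients in a ball $V$ centered at $x_*$ \cite[Theorem 2.3.5]{Ho}. We have
$J_*=J$ in $B\cap V$, and $\tL J_*=J_*L$ by \eqref{two}. Let
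$k_l(x,\xi)=\sum_{|\alpha|=l}k_\alpha(x)\xi^\alpha$. The terms of order $l+1$ in
the last equation give
\begin{equation}\label{tr}
2\,\xi\cdot\nabla_xk_l-(\widetilde A\cdot\xi)k_l+k_l(A\cdot\xi)=r_l ,
\end{equation}
where $r_l$ is a linear differential expression in $k_{l+1},\dots,k_{m'}$.

If $m'>m$, then $k_{m'}$ vanishes in $B\cap V$ and solves a homogeneous linear
differential equation along the lines of direction $\xi$. For all real $\xi$
close to the outward normal of $B$ at $x_*$, it thus vanishes in a fixed
neighbourhood of $x_*$. Being a polynomial in $\xi$, it vanishes there
identically. Repeating this and shrinking $V$, we obtain $m'\le m$. The operator
$k_l\mapsto\xi\cdot\nabla_xk_l$ has an injective principal symbol, namely the
multiplication of polynomials by a non-zero linear form. Elliptic regularity in
\eqref{tr} and a descending induction on $l$ show that the $k_\alpha$ are
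smooth.

Now $W(t)v-J_*e^{-tL}v$ solves the system for $\tL$ in $V$ and vanishes in
$B\cap V$. By (F1) it vanishes in $V$. The same argument for
$W(t)^{\sf T}v-J_*^{\sf T}e^{-t\tL^{\sf T}}v$ gives the second identity in
\eqref{good}. So $V$ is good, which is a contradiction. Hence $O=\Omega$: the
operator $J$ extends to $\Omega$ \emph{with the same order}, and
$Je^{-tL}=e^{-t\tL}J$ on $C_c^\infty(\Omega)^N$.

\medskip\noindent{\bf Fifth Step.} Exchanging $L$ and $\tL$ in the last two
steps, we extend $J'$ in the same way. For $\phi\in C_c^\infty(\Omega)^N$, the
function $(J'J-I)e^{-tL}\phi$ solves the system for $L$ and vanishes in $B_0$.
By (F1), and letting $t\to0$, we get $J'J=I$ in $\Omega$. Likewise $JJ'=I$.

It remains to find the form of $J$ in the whole of $\omega$. For a scalar
$\phi\in C_c^\infty(\omega)$, \eqref{Pi} gives
$$
\e^{\sf T}e^{-tL}(J'\e-\e)\phi
=\e^{\sf T}J'e^{-t\tL}\e\phi-\e^{\sf T}e^{-tL}\e\phi=0\qquad\mbox{in }B_0 .
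$$
By the first identity in Assumption \ref{ass}, all the components of
$e^{-tL}(J'\e-\e)\phi$ vanish in $B_0$. By (F1) we get $J'\e=\e$ in $\omega$,
that is $J\e=\e$. The transposed argument, with the second identity, gives
$\e^{\sf T}J=\e^{\sf T}$ in $\omega$. This proves \eqref{concl}. Conversely,
\eqref{concl} implies \eqref{Pi} at once. The proof of Theorem \ref{main} is
complete. \qed

\section{Removing the derivatives from $J$}\label{sec4}

We prove Theorem \ref{gauge}. By the Fourth Step, which we may start from any
ball contained in $B_0$, it suffices to show that $J$ has order zero in some
such ball.

If $N=2$, then $j$ and $j'$ are scalar and $j'j=1$. In a ball where their orders
are constant, the product of their principal symbols is not zero. So both orders
vanish, which proves (a). Corollary \ref{cor} follows: Assumption \ref{ass}
holds in a ball where $bc\ne0$, and the gauge is a constant matrix
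$\diag(1,\lambda)$.

For (b) we separate the first component from the hidden ones and write
$$
L=\begin{pmatrix}L_{11}&\rho_0\\L_{21}&L'\end{pmatrix},\qquad
\rho_{l+1}=\rho_lL'+\Delta\rho_l\quad(l\ge0),
$$
where products are compositions of operators. If $L\in\cL^\epsilon$, the row
$\rho_l$ has order at most $l+\epsilon$. Let $\cP_r$ be the space of
$1\times(N-1)$ operators of order at most $r$ with constant coefficients. Let
$E_r\subset\cP_r$ be spanned by the operators $\p^\alpha\rho_l$,
$|\alpha|+l+\epsilon\le r$, with their coefficients frozen at $x_0$. We consider
the rank condition
\begin{equation}\label{rank}
E_r=\cP_r .
\end{equation}

\begin{lemma}\label{ex}
There are an integer $r$ and $L\in\cL^\epsilon$ for which \eqref{rank} holds.
\end{lemma}

\begin{proof}
Let $x_0=0$, and let $\ell_1,\dots,\ell_{N-1}$ be the canonical basis of row
vectors. Choose distinct integers $l_{ij}>3N$, for $1\le i\le N-1$ and
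$1\le j\le n$. We take
$$
L'=-\Delta+Q',\qquad\ell_iQ'=\ell_{i+1}\quad(\ell_N=0),\qquad
\rho_0=\ell_1+\sum_{i,j}x_j^{l_{ij}}\,\ell_i\,\p_j^{\,\epsilon}.
$$
Then $\rho_{l+1}=[\Delta,\rho_l]+\rho_lQ'$. For $l=l_{ij}$, the part of order
$l+\epsilon$ of $\rho_l$ at $0$ is $2^l\,l!\,\ell_i\,\p_j^{l+\epsilon}$. Hence
there is $r_0$ such that $\cP_r=E_r+\cP_{r-1}$ for $r>r_0$, and so
$\cP_r=E_r+\cP_{r_0}$. It remains to show that $\bigcup E_r=\bigcup\cP_r$, since
then $\cP_{r_0}\subset E_r$ for large $r$.

If this fails, by duality there is a formal power series $v\ne0$ such that
$\rho_lv=0$ for all $l$. For $l\le N-2$, the operator $\rho_l-\ell_{l+1}$ has
order at most $l+1$, and its coefficients vanish at $0$ to an order greater than
$3N-2l$. So it strictly increases the order of vanishing. The terms of lowest
degree in $v$ must then vanish, which is a contradiction.
\end{proof}

We fix this $r$. Some maximal minor of the family $(\p^\alpha\rho_l)$ at $x_0$
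is then a non-zero polynomial in the derivatives of the coefficients. The same
minor for $L^{\sf T}$ is also non-zero, since $L\mapsto L^{\sf T}$ is a
bijection of $\cL^\epsilon$. The polynomial of Theorem \ref{gauge} is their
product.

Suppose that $L$ does not annul it. In a ball $B_0$ centered at $x_0$, every
$P\in\cP_r$ can be written as
\begin{equation}\label{span}
P=\sum_{|\alpha|+l+\epsilon\le r}c_{\alpha l}(x)\,\p^\alpha\rho_l
\end{equation}
with smooth functions $c_{\alpha l}$. The left module generated by the rows
$\e^{\sf T}L^k$ contains $\e^{\sf T}$ and $(0,\rho_0)$, and it is stable under
right multiplication by $L$. Since $(0,\rho)L=(\rho L_{21},\rho L')$, it
contains all the rows $(0,\rho_l)$. By \eqref{span} it contains the rows
$(0,\ell_i)$. This is the first identity in Assumption \ref{ass}. The second one
follows by transposition.

Finally let $\tL\in\cL^\epsilon$. From $LJ'=J'\tL$ and $J'=\diag(1,j')$ we get
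$\rho_0j'=\widetilde\rho_0$ and $L'j'=j'\tL'$. By induction
$\rho_lj'=\widetilde\rho_l$, which has order at most $l+\epsilon$. By
\eqref{span}, $Pj'$ has order at most $r$ for every $P\in\cP_r$. Taking
$P=\ell_i\p_1^r$, we see that $j'$ has order zero in $B_0$. So does its inverse,
and Theorem \ref{gauge} is proved. \qed

\section{Some counterexamples and comments}\label{sec5}

In the two examples below $\Omega$ is the unit ball and the initial values
vanish.

\subsection{Coupling away from the observation}

The condition $bc\not\equiv0$ in $\omega$ cannot be dropped from Corollary
\ref{cor}, in any dimension, even if $b$ and $c$ are positive everywhere outside
$\overline\omega$. Let $\omega=B(0,\frac12)$. Let $b,c$ be smooth radial
functions which vanish in $\omega$ and are not proportional. We take
$$
Q=\begin{pmatrix}0&b\\c&1\end{pmatrix},\qquad
\widetilde Q=\begin{pmatrix}0&c\\b&1\end{pmatrix},\qquad A_j=\widetilde A_j=0 .
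$$
For large $\mu$, let $G_\mu$ be the $(1,1)$ entry of the kernel of
$(L+\mu)^{-1}$. Subtract from it the Dirichlet Green function of $-\Delta+\mu$,
which is symmetric. In $\omega\times\omega$ the difference solves
$(-\Delta+\mu)u=0$ in each variable, and it is invariant under the simultaneous
action of $O(n)$. Its expansion in spherical harmonics is therefore
$$
\sum_lc_l\,f_l(|x|)\,f_l(|y|)\,Z_l\Bigl(\frac{x\cdot y}{|x||y|}\Bigr),
$$
where $f_l$ is the regular radial solution and $Z_l$ is the zonal harmonic of
degree $l$. Thus $G_\mu(x,y)=G_\mu(y,x)$ in $\omega\times\omega$. Since
$\tL=L^{\sf T}$, the uniqueness of the Laplace transform gives \eqref{Pi}. The
two systems have the same data, but the conclusion of Corollary \ref{cor} fails.

\subsection{A conjugation of order one}

In Theorem \ref{main}, $J$ need not be a gauge when $N\ge3$. Let $n\ge2$,
$X=x_1\p_2-x_2\p_1$ and
$$
L=-\Delta+Q,\qquad Q=\begin{pmatrix}1&1&1\\1&0&0\\1&0&1\end{pmatrix},\qquad
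J=\begin{pmatrix}1&0&0\\0&1&0\\0&X&1\end{pmatrix}.
$$
Here $\rho_0=(1,1)$ and $\rho_1=(0,1)$, and $L=L^{\sf T}$, so Assumption
\ref{ass} holds. As $Q_{23}=0$, the operator $JQJ^{-1}$ has order one. Since $X$
commutes with $\Delta$, the operator $\tL=JLJ^{-1}$ belongs to $\cL^1$. Since $X$
preserves the Dirichlet condition, \eqref{concl} holds, and the two systems have
the same data for every $\omega$. Any operator satisfying \eqref{concl} is given
by \eqref{J} in $B_0$. So no gauge can replace $J$.

\subsection{Open problems}

We have no stability estimate for the measurement used here. Our Carleman
estimates require the same diffusion for all the components. Finally, the first
example relies on a symmetry, and we do not know whether uniqueness holds for
generic couplings supported away from $\omega$ when $n\ge2$.

\begin{thebibliography}{99}\small
\bibitem{BCGY} A. Benabdallah, M. Cristofol, P. Gaitan and M. Yamamoto, Inverse
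problem for a parabolic system with two components by measurements of one
component, Appl. Anal. 88 (2009); arXiv:0809.1542.
\bibitem{BhK} R. Bhardwaj and P. Kumar, Stable determination of time-dependent
coefficients in a reaction-diffusion-convection system, arXiv:2608.07190.
\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of
multidimensional inverse problems, Soviet Math. Dokl. 24 (1981).
\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, Determining Schr\"odinger
potentials on Riemannian manifolds, arXiv:2609.18711.
\bibitem{CL} J.-M. Coron and P. Lissy, Local null controllability of the
three-dimensional Navier--Stokes system with a distributed control having two
vanishing components, Invent. Math. 198 (2014).
\bibitem{CGR} M. Cristofol, P. Gaitan and H. Ramoul, Inverse problems for a
$2\times2$ reaction-diffusion system using a Carleman estimate with one
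observation, Inverse Problems 22 (2006).
\bibitem{DL} M. Duprez and P. Lissy, Positive and negative results on the
internal controllability of parabolic equations coupled by zero- and first-order
terms, J. Evol. Equ. 18 (2018).
\bibitem{FZ} E. Fern\'andez-Cara and E. Zuazua, The cost of approximate
controllability for heat equations: the linear case, Adv. Differential Equations
5 (2000).
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, Controllability of Evolution
Equations, Seoul National University, 1996.
\bibitem{Gr} M. Gromov, Partial Differential Relations, Springer, 1986, \S2.3.8.
\bibitem{HLYZ} T. Helin, M. Lassas, L. Ylinen and Z. Zhang, Inverse problems for
heat equation and space-time fractional diffusion equation with one measurement,
J. Differential Equations 269 (2020).
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators I, Springer, 1983.
\bibitem{IY} O. Yu. Imanuvilov and M. Yamamoto, Lipschitz stability in inverse
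parabolic problems by the Carleman estimate, Inverse Problems 14 (1998).
\bibitem{Ka} R. E. Kalman, Mathematical description of linear dynamical systems,
J. SIAM Control Ser. A 1 (1963).
\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, The uniqueness of inverse
problems for a fractional equation with a single measurement, Math. Ann. 380
(2021).
\bibitem{KL} Y. Kurylev and M. Lassas, Gelf'and inverse problem for a quadratic
operator pencil, J. Funct. Anal. 176 (2000).
\bibitem{KOP} Y. Kurylev, L. Oksanen and G. P. Paternain, Inverse problems for
the connection Laplacian, J. Differential Geom. 110 (2018).
\bibitem{Ma} T. Matsuzawa, A calculus approach to hyperfunctions III, Nagoya
Math. J. 118 (1990).
\bibitem{MR} J. C. McConnell and J. C. Robson, Noncommutative Noetherian Rings,
Amer. Math. Soc., 2001.
\bibitem{OA1} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch, preprint, 2026, github.com/openai/math.
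\bibitem{OA2} OpenAI, Determination of a metric and a unitary connection from
one boundary patch, preprint, 2026, github.com/openai/math.
\bibitem{Po} C.-C. Poon, Unique continuation for parabolic equations, Comm.
Partial Differential Equations 21 (1996).
\bibitem{RYL} C. Ren, K. Yu and Z. Li, Uniqueness for an inverse coefficient
problem of a weakly coupled parabolic system, arXiv:2605.07603.
\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution
equations, J. Differential Equations 66 (1987).
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential
Equations 20 (1995).
\bibitem{Zw} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
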